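\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Rtop}{R^{\mathrm{top}}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Multiplier ideal sheaves and the K\"ahler-Ricci flow on arbitrary Fano manifolds}
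\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the potentials of any two solutions of the K\"ahler-Ricci flow on a Fano manifold stay at bounded distance for all time. Hence the multiplier ideal sheaves derived from the flow do not depend on the initial metric. We calculate these sheaves, for every exponent, whenever the central fibre of the optimal degeneration admits a K\"ahler-Ricci soliton. This includes all toric Fano manifolds.
\end{abstract}

\section{Introduction}

On a Fano manifold without K\"ahler-Einstein metrics the K\"ahler-Ricci flow diverges, and multiplier ideal sheaves in the sense of Nadel \cite{nadel} record where this happens. Such sheaves were attached to the flow by Phong-Sesum-Sturm \cite{pss} and Rubinstein \cite{rubinstein}. Sano \cite{sano} calculated their supports on toric Fano manifolds with large symmetry, and expected that the symmetry is unnecessary. In this paper we study the sheaves themselves, on all Fano manifolds and for all initial metrics.

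We begin with the setting. Let $X$ be a Fano manifold of dimension $n$, and let $\cH$ be the space of smooth metrics $\varphi$ on $-K_X$, in additive notation, with $\omega_\varphi=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\varphi>0$. Then $e^{-\varphi}$ is a volume form. Put
\[
L(\varphi)=-\log\int_Xe^{-\varphi},\quad
\mu_\varphi=e^{L(\varphi)-\varphi},\quad
\MA(\varphi)=\frac{\omega_\varphi^n}{c_1(X)^n},\quad
h_\varphi=\log\frac{\mu_\varphi}{\MA(\varphi)}.
\]
The normalized K\"ahler-Ricci flow $\dot\omega=-\mathrm{Ric}(\omega)+\omega$ is induced by
\begin{equation}\label{eq:flow}
\dot\varphi_t=-h_{\varphi_t}.
\end{equation}
By a \emph{limit} of the flow we mean an $L^1$-limit $\psi$ of $\varphi_{t_j}-\sup(\varphi_{t_j}-\varphi_0)$ along a sequence $t_j\to\infty$. Every sequence has a subsequence along which a limit exists. For $\gamma>0$, the multiplier ideal sheaf $\cI(\gamma\psi)$ consists of the holomorphic germs $f$ such that $|f|^2e^{-\gamma\psi}$ is locally integrable. If $X$ has no K\"ahler-Einstein metric and $\gamma\in(n/(n+1),1)$, then $\cI(\gamma\psi)\ne\cO_X$ for some limit $\psi$ \cite{rubinstein}.

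The main theorem of \cite{sano} assumes that $X$ is toric, that the symmetries of its polytope fix exactly a line, that the initial metric is invariant under these symmetries and the compact torus, and that $\gamma<1$. It says that $\cI(\gamma\psi)$ then cuts out the same set as the ideal obtained by pulling back a fixed metric along the soliton vector field. For the continuity method on toric manifolds, a related calculation is due to Li \cite{li-toric}.

Much has been learned about the flow since then. If $X$ has a soliton, every solution converges to it modulo unspecified automorphisms \cite{tz,tzzz,ds}. In general the flow converges in the Gromov-Hausdorff sense to a soliton on a possibly singular variety $Y$ \cite{cw}. Chen-Sun-Wang \cite{csw} showed that $Y$ is reached in two steps. The first is the \emph{optimal degeneration} of $X$ to a variety $W$ with a vector field $\xi$, and the second is a degeneration of $W$ to $Y$. Han-Li \cite{hl} proved that the first step and $Y$ are independent of the initial metric. These results locate $\varphi_t$ up to an error $o(t)$, which is too large to determine $\cI(\gamma\psi)$. The closest result with bounded error is that of Lam \cite{lam}. For K-semistable $X$ he bounds the Mabuchi distance between \eqref{eq:flow} and the inverse Monge-Amp\`ere flow, and if moreover $Y$ is smooth he describes the flow up to bounded Mabuchi distance.

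Our first result needs no assumption on stability or on the singularities of $Y$.

\begin{theorem}\label{thm:main}
Let $X$ be a Fano manifold and let $\mathcal K\subset\cH$ be compact in the $C^\infty$-topology. There is a constant $C$ such that any two solutions of \eqref{eq:flow} starting in $\mathcal K$ satisfy
\[
\osc_X(\varphi_t-\varphi'_t)\le C\osc_X(\varphi_0-\varphi_0')\qquad\text{for all }t\ge0.
\]
In particular, if $\psi,\psi'$ are limits of any two solutions along the same sequence of times, then $\psi-\psi'$ is bounded. For every $\gamma>0$ the sheaf $\cI(\gamma\psi)$ is independent of the initial metric and invariant under the full group $\Aut(X)$.
\end{theorem}

Next we calculate the sheaves. For sufficiently divisible $\ell$, the optimal degeneration is given by a basis $z_0,\dots,z_N$ of $R=H^0(X,-\ell K_X)$ and a real matrix $\Lambda=\mathrm{diag}(\lambda_0,\dots,\lambda_N)$; see Theorem \ref{thm:csw}. Let $\Rtop$ be the span of those $z_i$ for which $\lambda_i$ is maximal. Let $\mathfrak b$ be its base ideal, and let $\cJ(\mathfrak b^c)$ be the algebraic multiplier ideal.

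\begin{theorem}\label{thm:opt}
Let $\varphi_t$ be any solution of \eqref{eq:flow} on a Fano manifold $X$.
\begin{enumerate}
\item[(i)] Every limit has the form $\psi=\frac1\ell\log\sum|s_j|^2+O(1)$, where the $s_j$ are a basis of a nonzero $\Aut(X)$-invariant subspace of $\Rtop$. In particular $\cI(\gamma\psi)\subset\cJ(\mathfrak b^{\gamma/\ell})$.
\item[(ii)] The oscillation of $\varphi_t-\frac1\ell\log\sum e^{2t\lambda_i}|z_i|^2$ is bounded for $t\ge0$ if and only if $(W,\xi)$ admits a K\"ahler-Ricci soliton. In this case
\[
\cI(\gamma\psi)=\cJ(\mathfrak b^{\gamma/\ell})\qquad\text{for every limit $\psi$ and every }\gamma>0.
\]
\end{enumerate}
\end{theorem}

When $X$ itself has a soliton, no subsequence is needed either.

\begin{corollary}\label{cor:soliton}
Suppose that $X$ has a K\"ahler-Ricci soliton $\omega_{KRS}$. Let $\sigma_t$ be the one-parameter group generated by its vector field, normalized so that $(\sigma_t^{-1})^*\omega_{KRS}$ solves the flow. For every initial metric the following hold.
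\begin{enumerate}
\item[(i)] $\sigma_t^*\omega_{\varphi_t}$ converges smoothly to a soliton, and $\varphi_t-\sup(\varphi_t-\varphi_0)$ converges in $L^1$ to a metric $\psi$.
\item[(ii)] Let $-\ell K_X$ be globally generated, and let $\mathfrak b$ be the base ideal of the eigenspace of $(\sigma_1^{-1})^*$ on $H^0(X,-\ell K_X)$ with the largest eigenvalue. Then $\cI(\gamma\psi)=\cJ(\mathfrak b^{\gamma/\ell})$ for all $\gamma>0$.
\end{enumerate}
\end{corollary}

Every toric Fano manifold has a soliton \cite{wz}. So the theorem of \cite{sano} holds without its hypotheses on symmetry and on $\gamma$, and as an equality of sheaves.

\begin{remark}
Suppose that $(W,\xi)$ has no soliton. Then the inclusion in Theorem \ref{thm:opt} (i) can be strict (Example \ref{ex:tian}). It is an equality if $\Rtop$ is an irreducible $\Aut(X)$-module. Otherwise we do not identify the subspace, and we do not decide whether $\cI(\gamma\psi)$ can depend on the sequence of times.
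\end{remark}

The main step is the estimate $H(\varphi_t)-\inf H\le Ct^{-1-\varepsilon}$ for the functional $H(\varphi)=\int h_\varphi\mu_\varphi$. We obtain it from convexity, so that no \L ojasiewicz inequality on the singular space $Y$ is required. Several ideas are borrowed. The monotone quantity of Section \ref{sec:initial} is modelled on Brezis' estimate for gradient flows of convex functions \cite{brezis}. The combination of Jensen's inequality with Berndtsson's convexity theorem is due to He \cite{he}. Bounding a functional by its value on a central fibre follows Li \cite{li-semi}. The orthogonalized monomials of Section \ref{sec:opt} follow Witt Nystr\"om's Chebyshev transform \cite{wn}.

Section \ref{sec:known} collects known results and two lemmas. In Section \ref{sec:initial} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:soliton} from the existence of certain comparison metrics, which are constructed in Section \ref{sec:comparison}. Theorem \ref{thm:opt} is proved in Section \ref{sec:opt}. Section \ref{sec:examples} gives the toric formula and examples.

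\section{Convergence of the K\"ahler-Ricci flow and degenerations of Fano manifolds}\label{sec:known}

We write $\|\cdot\|$ for the supremum norm on $X$, and normalize $\Delta$ so that the variation of $\MA$ in the direction $u$ is $\Delta u\,\MA$. Jensen's inequality for $\mu_\varphi$ gives, for every bounded function $v$,
\begin{equation}\label{eq:jensen}
\int v\,\mu_\varphi+\log\int e^{-v}\MA(\varphi)\ge-H(\varphi).
\end{equation}
By Futaki's weighted Poincar\'e inequality \cite{futaki}, the quadratic form
\[
Q(u)=\int|\nabla u|^2\mu_\varphi-\int u^2\mu_\varphi+\Big(\int u\,\mu_\varphi\Big)^2
\]
on real functions is nonnegative, and $Q(u)=0$ implies that $\nabla^{1,0}u$ is holomorphic. We write $Q(u,v)$ for its polarization. Along \eqref{eq:flow} we have $\dot h=\Delta h+h-H$, and hence
\begin{equation}\label{eq:evol}
\dot\mu=(h-H)\mu,\qquad \frac{d}{dt}L(\varphi_t)=-H(\varphi_t),\qquad\frac{d}{dt}H(\varphi_t)=-Q(h).
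\end{equation}
We put $H_\infty=\inf_\cH H$ and $\delta(t)=H(\varphi_t)-H_\infty\ge0$.

\begin{theorem}[Perelman, Ye, Zhang; see {\cite[Section 3]{cs}} for the uniformity]\label{thm:perelman}
Along \eqref{eq:flow}, $|h|+|\Delta h|$ and the Sobolev constant are bounded, uniformly for $t\ge0$ and for $\varphi_0$ in a compact subset of $\cH$.
\end{theorem}

By Moser iteration, every solution of $\dot U=\Delta U$ along the flow then satisfies
\begin{equation}\label{eq:moser}
\|U_{t+1}\|^2\le C\int U_t^2\,\mu_{\varphi_t},
\end{equation}
with the same uniformity.

For a basis $z$ of $R$, viewed as a column vector, and for $g\in GL(N+1)$, put $\FS(g)=\frac1\ell\log|gz|^2$. Let $G_\Lambda$ be the centralizer of a matrix $\Lambda$. Limits of subvarieties are taken in the Hilbert scheme. In the next statement, (a) and (b) are from \cite[Sections 2 and 3]{csw} and the partial $C^0$-estimate of \cite{cw}. Part (c) is from \cite{cw,csw} and \cite[Section 3]{ds}, and (d) is from \cite{bwn}.

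\begin{theorem}\label{thm:csw}
Fix a solution of \eqref{eq:flow} and a sufficiently divisible $\ell$. There are a basis $z$ of $R$ embedding $X$ in $\PP^N$, a real diagonal matrix $\Lambda$, matrices $A_i\in G_\Lambda$, and $\Lambda$-invariant $\mathbb Q$-Fano varieties $W,Y\subset\PP^N$, embedded by their complete systems $|-\ell K|$, with the following properties. Here $\xi$ denotes the vector field induced by $\Lambda$.
\begin{enumerate}
\item[(a)] $\osc(\varphi_i-\FS(A_i))$ is bounded for $i\in\mathbb N$, and $A_{i+1}A_i^{-1}\to e^\Lambda$.
\item[(b)] $e^{s\Lambda}X\to W$ as $s\to\infty$, and a one-parameter subgroup of $G_\Lambda$ degenerates $W$ to $Y$. All accumulation points of $A_iX$ and $A_iW$ lie in $G_\Lambda Y$.
\item[(c)] $Y$ has a soliton $\varphi^Y$, whose flow is $(e^{t\Lambda})^*\varphi^Y$ up to constants. It is a bounded psh metric, smooth and strictly psh on $Y_{reg}$, with bounded Ricci potential. Moreover $H(\varphi^Y)=H_\infty$.
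\item[(d)] The identity component of $\Aut(Y,\xi)$ is the complexification of its subgroup of isometries of $\varphi^Y$. The pair $(W,\xi)$ admits a soliton if and only if $W\in G_\Lambda Y$.
\end{enumerate}
\end{theorem}

We also use the following facts about geodesics in the space of bounded psh metrics on $-K_X$. Let $E$ be the Monge-Amp\`ere energy, with $dE=\MA$, and let $d_1$ be Darvas' distance.
\begin{enumerate}
\item[(G1)] For $y,x\in\cH$, the geodesic from $y$ to $x$ on $[0,1]$ is the $C^1$-limit of the smooth solutions of $(\ddot\chi-|\nabla\dot\chi|^2)\MA(\chi)=\varepsilon\MA(y)$ with the same endpoints. The $C^1$-bounds are locally uniform in the endpoints \cite{chen}. The initial and final velocities $\nu_0,\nu_1$ of the geodesic are bounded by $\|x-y\|$.
\item[(G2)] $L$ is convex along bounded subgeodesics \cite{berndtsson}. In particular $\int\nu_0\,\mu_y\le L(x)-L(y)\le\int\nu_1\,\mu_x$.
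\item[(G3)] For $y,x\in\cH$ we have $d_1(y,x)=\int|\nu_0|\MA(y)$ and $E(x)-E(y)=\int\nu_0\,\MA(y)$. For bounded $y\le x$ we have $d_1(y,x)=E(x)-E(y)$. Both $d_1$ and $E$ are continuous along decreasing sequences \cite{darvas}. Along two geodesics, $E$ is affine and $d_1$ is convex \cite[Proposition 5.1]{bdl}.
\end{enumerate}

Now suppose that a one-parameter subgroup of $GL(N+1)$ degenerates $X$ to a $\mathbb Q$-Fano variety $X_0$ with $\cO(1)=-\ell K_{X_0}$. Let $\cX\subset\PP^N\times\CC$ be the total space, with fibres $X_\tau$. Since $X_0$ is a normal principal prime divisor, $\cX$ is normal and $\cO(1)\cong-\ell K_{\cX/\CC}$. By inversion of adjunction, $(\cX,X_0)$ is plt. We twist the subgroup by the character that makes this isomorphism equivariant. Equivalently, the subgroup acts on $-\ell K_{X_0}$ in the canonical way.

A metric $\Psi$ on $\frac1\ell\cO(1)$ over $\PP^N$ induces a metric on each $-K_{X_\tau}$. We identify $X_\tau$ with $X$ through the action, and write $\Psi_s$ for the metric on $X$ obtained at $\tau=e^{-s}$. If $\Psi$ is psh and $S^1$-invariant, then $\Psi_s$ is a subgeodesic ray. Let $\Phi$ be an $S^1$-invariant Fubini-Study metric.
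\begin{enumerate}
\item[(G4)] For each $x\in\cH$ and each $s_0$ there is a geodesic ray $x_s$, $s\ge s_0$, starting at $x$, with $\|x_s-\Phi_s\|$ bounded \cite[Proposition 2.7]{berman}.
\end{enumerate}

The next two lemmas are quantitative forms of standard facts.

\begin{lemma}\label{lem:volume}
There are $\alpha,C>0$ such that for every Lipschitz function $F$ on $\PP^N$ and all $|\tau|\le1/2$,
\[
\Big|\int_{X_\tau}Fe^{-\Phi}-\int_{X_0}Fe^{-\Phi}\Big|\le C|\tau|^\alpha\big(\sup|F|+\mathrm{Lip}\,F\big).
\]
\end{lemma}

\begin{proof}
Take a log resolution of $(\cX,X_0)$ that is an isomorphism over $\tau\neq0$. By a partition of unity we may work in a polydisc where $\tau=\prod_{j\in J}w_j^{b_j}$. There $e^{-\Phi}$ is a smooth multiple of $\prod_{j\in J}|w_j|^{2(a_j+1)}$, times the Haar measure of the level set of $\tau$ in the variables $w_j$, $j\in J$, times Lebesgue measure in the other variables. For the strict transform $\{w_0=0\}$ of $X_0$ we have $a_0=-1$ and $b_0=1$. For the exceptional components, $a_j>-1$ because the pair is plt.

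Fix a small $\beta>0$. The Haar volume of the level set is $O(|\log|\tau||^n)$. So the region where $|w_j|\le|\tau|^\beta$ for some exceptional $j$ has mass $O(|\tau|^\alpha)$ in $X_\tau$, for some $\alpha>0$. The same holds in $X_0$. The rest of $X_\tau$ is empty unless $0\in J$. In that case it is a graph over the corresponding part of $\{w_0=0\}$, with $|w_0|\le|\tau|^{1/2}$. On both the graph and its base, the density is a fixed smooth function of $w$ times the integrable function $\prod_{j\in J\setminus0}|w_j|^{2a_j}$. The estimate follows.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $Z\subset\PP^N$ be a variety. For large $m$, every $s\in H^0(Z,\cO(m))$ extends to a homogeneous polynomial $\tilde s$ with $\sup_{\PP^N}|\tilde s|\le C_Z2^m\sup_Z|s|$ in the Fubini-Study norm. If a unitary circle action preserves $Z$ and $s$ is a weight vector, then $\tilde s$ may be chosen to be a weight vector.
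\end{lemma}

\begin{proof}
Let $\hat Z$ be the affine cone. By Cartan's Theorem B and the open mapping theorem, a holomorphic function on $\hat Z\cap\{|z|<2\}$ bounded by $1$ extends to the ball, with bound $C_Z$ on $\{|z|\le1\}$. Apply this to $s$, and average over circles to extract the required degree and weight.
\end{proof}

\section{Dependence of the K\"ahler-Ricci flow on the initial metric}\label{sec:initial}

For $y,x\in\cH$ and $t>0$, let $\nu_0,\nu_1$ be as in (G1) and define
\[
Z_t(y,x)=\int e^{-\nu_0/t}\MA(y),\qquad S_t(y,x)=t\log Z_t(y,x),
\]
\[
\Theta_t(y,x)=L(x)-L(y)+S_t(y,x)+tH_\infty.
\]
The following first variation formula is proved as in \cite{chen}.

\begin{lemma}\label{lem:variation}
We have $Z_t(y,x)=\int e^{-\nu_1/t}\MA(x)$. If $x_t$ is a smooth path in $\cH$, then $S_t(y,x_t)$ is locally Lipschitz in $t$, and almost everywhere
\[
\frac{d}{dt}S_t(y,x_t)=\log Z_t+\int\Big(\frac{\nu_1}{t}-\dot x_t\Big)p_t,\qquad p_t=Z_t^{-1}e^{-\nu_1/t}\MA(x_t).
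\]
\end{lemma}

\begin{proof}
Let $\chi$ be the $\varepsilon$-geodesic from $y$ to $x_t$. Denote its parameter by $r$, and $r$-derivatives by dots. The function $u=\partial_t\chi$ vanishes at $r=0$, and $|u|\le\|\partial_tx_t\|$ by the maximum principle. For any smooth function $F$ on $\RR$, integration by parts gives
\begin{align*}
\partial_r\int F(\dot\chi)\MA(\chi)&=\varepsilon\int F'(\dot\chi)\MA(y),\\
\partial_t\int F(\dot\chi)\MA(\chi)&=\partial_r\int F'(\dot\chi)u\,\MA(\chi)-\varepsilon\int F''(\dot\chi)u\,\MA(y).
\end{align*}
The first identity shows that such integrals are independent of $r$ up to $O(\varepsilon)$. Integrate the second in $r$ and $t$ for $F(\nu)=e^{-\nu/t}$, adding the term due to the explicit dependence of $F$ on $t$, and let $\varepsilon\to0$. This gives the integrated form of
\[
\frac{d}{dt}Z_t=\int\Big(\frac{\nu_1}{t^2}-\frac{\partial_tx_t}{t}\Big)e^{-\nu_1/t}\MA(x_t),
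\]
and the lemma follows.
\end{proof}

The algebraic geometry of the limit enters only through the next statement. We postpone its proof to Section \ref{sec:comparison}.

\begin{proposition}\label{prop:comparison}
There are metrics $y_m\in\cH$, defined for large integers $m$, whose uniform distance from a fixed metric is $O(m)$, with the following property. For each $B$ there is a constant $C_B$ such that
\[
\Theta_t(y_m,x)\ge-C_B\frac{\log m}{m}\qquad\text{whenever } t\ge1,\ x\in\cH,\ \|x-y_m\|\le Bt.
\]
\end{proposition}

\begin{proposition}\label{prop:rate}
Let $\varphi_0$ range over a compact subset of $\cH$. There are $\varepsilon,C>0$ such that $\delta(t)\le Ct^{-1-\varepsilon}$ for $t\ge1$. Consequently $\int_0^\infty Q(h)^{1/2}dt\le C$.
\end{proposition}

\begin{proof}
Choose $C'\ge1$ with $\|\varphi_0-y_m\|\le t_m:=C'm$. By Theorem \ref{thm:perelman}, $\|\varphi_t-y_m\|\le Bt$ for $t\ge t_m$, with $B$ independent of $m$. Put $\Theta(t)=\Theta_t(y_m,\varphi_t)$. Then $\Theta(t_m)\le Cm$.

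Write $\mu=e^{h}\MA(\varphi_t)$ and $p=p_t$, and let $f=\log(p/\mu)=-\nu_1/t-h-\log Z_t$. Let $\Ent(p|\mu)=\int f\,p$ and $\Ent(\mu|p)=-\int f\,\mu$ be the two relative entropies. Lemma \ref{lem:variation} and \eqref{eq:evol} give
\begin{equation}\label{eq:theta1}
\Theta'=-\delta-\Ent(p|\mu).
\end{equation}
On the other hand, (G2) gives
\begin{equation}\label{eq:theta2}
\Ent(\mu|p)=\frac1t\int\nu_1\,\mu+H(\varphi_t)+\log Z_t\ge\frac{\Theta}{t}+\delta.
\end{equation}
For $t\ge t_m$ we have $|f|\le B'$, with $B'$ independent of $m$. Put $\kappa=e^{-B'}\le1$. The inequality $fe^f-e^f+1\ge\kappa(e^f-1-f)$ holds for $f\ge-B'$, as one sees by comparing derivatives. Integrating it against $\mu$ gives $\Ent(p|\mu)\ge\kappa\,\Ent(\mu|p)$. By \eqref{eq:theta1} and \eqref{eq:theta2},
\[
(t^\kappa\Theta)'\le-t^\kappa\delta\qquad(t\ge t_m).
\]
Integrate over $[t_m,T]$ with $T\ge2t_m$. Since $\delta$ is non-increasing, Proposition \ref{prop:comparison} yields
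\[
T^{1+\kappa}\delta(T)\le C\Big(m^{1+\kappa}+T^\kappa\frac{\log m}{m}\Big).
\]
For large $T$ we take $m=\lceil T^{\kappa/(2+2\kappa)}\rceil$, and obtain the first claim with $\varepsilon=\kappa/5$. By \eqref{eq:evol} and the Cauchy-Schwarz inequality,
\[
\int_T^{2T}Q(h)^{1/2}dt\le(T\delta(T))^{1/2}\le CT^{-\varepsilon/2}.
\]
Summing over dyadic intervals proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the solutions starting at $(1-r)\varphi_0+r\varphi_0'$, $0\le r\le1$. These initial metrics lie in a compact set depending only on $\mathcal K$. The derivative $w$ of the solution with respect to $r$ satisfies $\dot w=\Delta w+w-\int w\,\mu$. It suffices to prove $\osc w_t\le C\osc w_0$.

Put $u=w-\int w\,\mu$, and define
\[
V(t)=\int u^2\mu,\qquad M(t)=\max\Big\{(\osc w_0)^2,\ \sup_{[0,t]}V\Big\}.
\]
Modulo functions of time, $e^{-t}u$ solves the heat equation. Also $\|u\|\le\osc u$, because $u$ has mean zero. So the maximum principle for $t\le1$ and \eqref{eq:moser} for $t\ge1$ give $\|u_t\|^2\le CM(t)$.

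Using \eqref{eq:evol} and $2u\Delta u=\Delta(u^2)-2|\nabla u|^2$, we compute
\[
V'=\int2u(\Delta u+u)\mu+\int u^2(h-H)\mu=-2Q(u)-Q(u^2,h).
\]
Put $a=Q(h)^{1/2}$. Since $Q$ is nonnegative,
\[
|Q(u^2,h)|\le a\Big(\int|\nabla u^2|^2\mu\Big)^{1/2}\le2a\|u\|\big(Q(u)+V\big)^{1/2}.
\]
Therefore
\[
V'\le\tfrac12a^2\|u\|^2+2a\|u\|V^{1/2}\le C(a+a^2)M.
\]
The function $a+a^2$ has bounded integral over $[0,\infty)$, by Proposition \ref{prop:rate} and \eqref{eq:evol}. Gronwall's inequality gives $M(t)\le CM(0)\le C(\osc w_0)^2$, as required.

The statement about limits follows immediately. For the invariance under $g\in\Aut(X)$, apply it to $\varphi_t'=g^*\varphi_t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:soliton}]
We work modulo additive constants. By Theorem \ref{thm:main}, $\osc(\sigma_t^*\varphi_t-\varphi_{KRS})$ is bounded. So the solutions $r\mapsto\sigma_t^*\varphi_{t+r}$ have bounded potentials and bounded time derivatives on each compact interval, uniformly for large $t$. By the interior estimates for the flow \cite{bg}, they converge smoothly along some sequence $t_j\to\infty$ to a solution $\chi_r$, $r\in\RR$.

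The functional $H$ is constant along $\chi_r$, so $Q(h)=0$ and $\chi_r$ is a soliton. Thus $\chi_r=(\rho_r^{-1})^*\chi_0$ for a one-parameter group $\rho_r$. Moreover $\osc(\chi_r-(\sigma_r^{-1})^*\varphi_{KRS})$ is bounded for $r\in\RR$. Both $\rho_r$ and $\sigma_r$ act on the space of sections of a very ample multiple of $-K_X$, diagonalizably and with positive eigenvalues. Compare the growth of the supremum norms of sections as $r\to+\infty$ and as $r\to-\infty$. This shows that the two generators have the same increasing and the same decreasing filtration by eigenvalues, up to a shift. Hence they differ by a scalar, and $\rho_r=\sigma_r$.

Now apply Theorem \ref{thm:main} to the initial metrics $\sigma_{t_j}^*\varphi_{t_j}$ and $\chi_0$. It gives
\[
\sup_{t\ge t_j}\osc(\sigma_t^*\varphi_t-\chi_0)\le C\osc(\sigma_{t_j}^*\varphi_{t_j}-\chi_0)\to0.
\]
With the interior estimates, this proves the smooth convergence.

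Let $s_i$ be a basis of $H^0(X,-\ell K_X)$ with $(\sigma_t^{-1})^*s_i=e^{t\lambda_i}s_i$, and write $\chi_0=\frac1\ell\log\sum|s_i|^2+F$ with $F$ continuous. Modulo constants and a uniform error $o(1)$,
\[
\varphi_t=\frac1\ell\log\sum e^{2t(\lambda_i-\max\lambda)}|s_i|^2+F\circ\sigma_t^{-1}.
\]
Every orbit of $\sigma_t^{-1}$ converges, so the right side converges in $L^1$. Its supremum relative to $\varphi_0$ converges by Hartogs' lemma. The limit is $\frac1\ell\log\sum_{\lambda_i=\max\lambda}|s_i|^2+O(1)$, which gives (ii).
\end{proof}

\section{Comparison metrics from the limit soliton}\label{sec:comparison}

In this section we prove Proposition \ref{prop:comparison}. First we extend $S_t$ and $\Theta_t$ to bounded psh metrics. Put $\varrho(y,x)=\frac12\big(d_1(y,x)+E(y)-E(x)\big)\ge0$. For $y,x\in\cH$, (G3) gives $\varrho(y+c,x)=\int(c-\nu_0)_+\MA(y)$. Hence
\begin{equation}\label{eq:Z}
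Z_t(y,x)=\frac1{t^2}\int_\RR\varrho(y+c,x)\,e^{-c/t}dc.
\end{equation}
We take \eqref{eq:Z} as the definition for bounded psh metrics. Then $S_t$ and $\Theta_t$ are continuous along uniformly bounded decreasing sequences.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item[(i)] If $y\le y'$, then $S_t(y,x)\le S_t(y',x)$. If moreover $\|y-x\|,\|y'-x\|\le Bt$, then $S_t(y',x)-S_t(y,x)\le e^{2B}(E(y')-E(y))$.
\item[(ii)] Let $x_s$ be a geodesic ray and $y_s$ a subgeodesic ray, with $\|x_s-y_s\|$ bounded. Then $\sup(y_s-x_s)$ is non-increasing. If $y_s$ is a geodesic ray, then $S_t(y_s,x_s)$ is also non-increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The triangle inequality and (G3) give
\[
0\le\varrho(y'+c,x)-\varrho(y+c,x)\le E(y')-E(y).
\]
This proves monotonicity. Under the extra assumption, both terms vanish for $c\le-Bt$. So $Z_t(y',x)-Z_t(y,x)\le t^{-1}e^B(E(y')-E(y))$. Since $Z_t(y,x)\ge Z_t(x-Bt,x)=e^{-B}$, the estimate follows.

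(ii) The function $\sup(y_s-x_s)$ is convex by the comparison principle. For two geodesics, $\varrho(y_s+c,x_s)$ is convex by (G3). A bounded convex function on a half-line is non-increasing.
\end{proof}

The two steps in Theorem \ref{thm:csw} (b) can be combined into one. Take a one-parameter subgroup in a rational direction close to $\Lambda$, in the torus generated by $\Lambda$. It degenerates $X$ to $W$ and is central in $G_\Lambda$. Multiply a high power of it by the subgroup degenerating $W$ to $Y$. Comparing the weights of the Hilbert point of $X$ shows that the product degenerates $X$ to $Y$ (cf.\ \cite{lwx}).

We apply the notation of Section \ref{sec:known} to this degeneration, so that $X_0=Y$. Its circle commutes with $\xi$. By Theorem \ref{thm:csw} (d), after pulling back $\varphi^Y$ by an automorphism we may assume that $\varphi^Y$ is $S^1$-invariant. We normalize it so that $\mu^Y=e^{-\varphi^Y}$ has mass one.

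\begin{lemma}\label{lem:bergman}
There are a constant $C_0$ and a homogeneous polynomial $f$ of some degree $d$, vanishing on $Y_{sing}$ but not on $Y$, with $u:=\frac1{d\ell}\log|f|^2-\Phi\le0$, such that the following holds. For each large $m$ there is a smooth, positively curved, $S^1$-invariant metric $\Psi$ on $\frac1\ell\cO(1)$ over $\PP^N$ with
\begin{enumerate}
\item[(i)] $|\Psi-\Phi|\le C_0$ and $\mathrm{Lip}(\Psi-\Phi)\le C_0^m$;
\item[(ii)] $-\log\int_Ye^{-\Psi}\le C_0\frac{\log m}{m}$;
\item[(iii)] $\Psi\ge\varphi^Y+\frac dm(u-C_0)$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_j$ be a basis of weight vectors of $H^0(Y,\cO(m))$, orthonormal for $\int|s|^2e^{-m\ell\varphi^Y}\mu^Y$. On a resolution $\pi:\tilde Y\to Y$, the measure $\mu^Y$ has $L^p$ density for some $p>1$. So $\pi^*\omega_\Phi$-psh functions with supremum zero are bounded in $L^1(\mu^Y)$. Apply this to $\frac1{m\ell}\log|s_j|^2-\Phi$ and use Jensen's inequality. This gives $\sup_Y|s_j|\le C^m$ in the Fubini-Study norm. Let $\tilde s_j$ be the extensions from Lemma \ref{lem:extension}, and put
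\[
\Psi=\frac1{m\ell}\log\Big(\sum|\tilde s_j|^2+e^{m\ell(\Phi-c)}\Big),\qquad c=\sup_Y(\Phi-\varphi^Y).
\]
Then (i) follows from the bound on $\tilde s_j$ and Cauchy's estimates. Jensen's inequality, used twice, gives (ii):
\[
-\log\int_Ye^{-\Psi}\le\int_Y(\Psi-\varphi^Y)\mu^Y\le\frac1{m\ell}\log\big(h^0(Y,\cO(m))+1\big).
\]

For (iii) we use a standard consequence of the Ohsawa-Takegoshi theorem \cite{demailly}. Fix a smooth volume form $dV$ on $\tilde Y$. There are an ample smooth Hermitian line bundle $A$ and a constant $C$ with this property: for any line bundle $M$ with a bounded psh metric $\chi$ and any point $P$, some section $s$ of $M+A$ has $|s|^2e^{-\chi}=1$ at $P$ and $\int|s|^2e^{-\chi}dV\le C$.

Since $\pi^*\cO(1)$ is big, for some large $d$ there is a nonzero section $\sigma$ of $\pi^*\cO(d)-A$ that vanishes over $Y_{sing}$ and satisfies $|\sigma|^2\mu^Y\le C\,dV$. Take $M=\pi^*\cO(m-d)$ and $\chi=(m-d)\ell\varphi^Y$. The products $\sigma s$ descend to the normal variety $Y$ and have bounded $L^2$-norm. Hence $\sum|s_j|^2e^{-m\ell\varphi^Y}\ge C^{-1}|\sigma|^2$. Let $f$ be a polynomial whose pull-back is $\sigma$ times a small nonzero section of $A$. Then (iii) follows.
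\end{proof}

Next we move the soliton to nearby fibres. No rate is needed in this step.

\begin{lemma}\label{lem:transplant}
There are a constant $C_1\ge\sup_Y|\varphi^Y-\Phi|$, a sequence $s_j\to\infty$, and metrics $y_j'\in\cH$ on the fibres over $e^{-s_j}$ with the following properties.
\begin{enumerate}
\item[(i)] $|y_j'-\Phi|\le C_1$, and $y_j'\to\varphi^Y$ smoothly on compact subsets of $Y\setminus\{f=0\}$.
\item[(ii)] $L(y_j')\to0$.
\item[(iii)] For fixed $t$ and $B$, we have $\Theta_t(y_j',x)\ge-o(1)$ as $j\to\infty$, uniformly over bounded psh metrics $x$ with $\|x-y_j'\|\le Bt$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\cX\to\CC$ is a submersion along $Y_{reg}$. Convergence in (i) refers to smooth trivializations near compact subsets. Extend $\varphi^Y$ smoothly from $Y\setminus\{f=0\}$ to a metric $\tilde\varphi$ on a neighbourhood in $\cX$, with $|\tilde\varphi-\Phi|\le C_1-1$. For $0<\varepsilon<1$ put
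\[
y'=\widetilde{\max}\big\{(1-\varepsilon)\tilde\varphi+\varepsilon(\Phi+u),\ \Phi-C_1\big\}.
\]
Here $\widetilde{\max}$ is a regularized maximum that equals the maximum when the entries differ by at least $1/2$. It equals the second entry where $\varepsilon u\le-2C_1$, and the first where $\varepsilon u\ge-1/2$. For small $\tau$, the first entry is defined and strictly psh on $X_\tau\cap\{\varepsilon u\ge-2C_1-1\}$. So $y'$ extends by $\Phi-C_1$ to an element of $\cH$ on $X_\tau$. Letting $\varepsilon\to0$, and $\tau\to0$ fast enough, gives (i).

We have $e^{-y_j'}\le Ce^{-\Phi}$, and the total mass of $e^{-\Phi}$ converges by Lemma \ref{lem:volume}. So no mass concentrates near $\{f=0\}$, and (ii) follows. Thus the probability measures $\mu_{y_j'}$ and $\MA(y_j')$ converge to $\mu^Y$ and $\MA(\varphi^Y)$ uniformly on compact subsets of $Y\setminus\{f=0\}$, and these subsets carry almost all of the mass. Inequality \eqref{eq:jensen} holds on $Y$ with $H(\varphi^Y)=H_\infty$. Hence, uniformly over functions $v$ with $|v|\le B+1$,
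\[
\int v\,\mu_{y_j'}+\log\int e^{-v}\MA(y_j')\ge-H_\infty-o(1).
\]
For $x\in\cH$, take $v=\nu_0/t$ and use (G2) to obtain (iii). A bounded psh metric is a decreasing limit of elements of $\cH$, so (iii) holds in general.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
All constants below are independent of $m$, $t$, $x$ and $j$. Let $\Psi$ be as in Lemma \ref{lem:bergman}, and put $\eta=d/m$. Set $y_m=\Psi_{s_0}$ with $s_0=Cm$. By Lemma \ref{lem:volume} with $F=e^{\Phi-\Psi}$, we can choose $C$ so that
\begin{equation}\label{eq:Lym}
L(y_m)\le C\frac{\log m}{m}.
\end{equation}
Clearly $\|y_m-\Phi_0\|=O(m)$.

We first find a psh metric below $\Psi$ whose energy is close to that of $y_j'$. Put $C_2=C_0+C_1$ and $U=\Phi+u-C_2-1$, which is psh and satisfies $U\le y_j'$. On the fibre over $e^{-s_j}$ define
\[
y_j''=(1-\eta)y_j'+\eta\max\{U,\ y_j'-C_2/\eta\}=\max\{(1-\eta)y_j'+\eta U,\ y_j'-C_2\}.
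\]
Then $y_j'-C_2\le y_j''\le y_j'$.

We claim that $y_j''\le\Psi$ for large $j$. The second entry is at most $\Phi-C_0\le\Psi$. So is the first where $\eta u\le-C_2$. On the compact set $\{\eta u\ge-C_2\}$, the first entry converges uniformly to a metric that is at most $\varphi^Y+\eta(u-C_0-1)$. This is at most $\Psi-\eta$ by Lemma \ref{lem:bergman} (iii), which proves the claim.

We have $0\le y_j'-y_j''\le\min\{\eta(|u|+C),C_2\}$ and $\MA(y_j'')\ge(1-\eta)^n\MA(y_j')$. Concavity of $E$ gives
\[
E(y_j')-E(y_j'')\le\int(y_j'-y_j'')\MA(y_j'')\le\int(y_j'-y_j'')\MA(y_j')+n\eta C_2.
\]
As $j\to\infty$, the last integral is at most $\eta\int_Y(|u|+C)\MA(\varphi^Y)+o(1)$. The integral over $Y$ is finite, since $\MA(\varphi^Y)\le C\mu^Y$. Hence for large $j$,
\begin{equation}\label{eq:energy}
E(y_j')-E(y_j'')\le C/m.
\end{equation}

Now let $t\ge1$ and $\|x-y_m\|\le Bt$. Let $x_s$ and $\hat y_s$, $s\ge s_0$, be the rays (G4) starting at $x$ and $y_m$. Let $\Gamma_s$, $s\ge0$, be the ray starting at $\Phi_0$. By Lemma \ref{lem:S} (ii), $\hat y_s\ge\Psi_s$ and
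\[
\|x_s-\Gamma_s\|\le\|x-\Gamma_{s_0}\|\le Bt+C.
\]
So $y_j'$ and $y_j''$ are within $(B+C)t$ of $x_{s_j}$. Lemma \ref{lem:S} and \eqref{eq:energy} give, for large $j$,
\[
S_t(y_m,x)\ge S_t(\hat y_{s_j},x_{s_j})\ge S_t(y_j'',x_{s_j})\ge S_t(y_j',x_{s_j})-C_B/m.
\]
The function $L(x_s)$ is convex by (G2) and bounded by Lemma \ref{lem:volume}. So $L(x)\ge L(x_{s_j})$. Together with \eqref{eq:Lym}, this yields
\[
\Theta_t(y_m,x)\ge\Theta_t(y_j',x_{s_j})+L(y_j')-C_B\frac{\log m}{m}.
\]
Let $j\to\infty$ and apply Lemma \ref{lem:transplant}.
\end{proof}

This completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:soliton}.

\section{Multiplier ideal sheaves and the optimal degeneration}\label{sec:opt}

In this section we prove Theorem \ref{thm:opt}. By Theorem \ref{thm:main} it suffices to treat the solution fixed in Theorem \ref{thm:csw}. Since $\dot\varphi_t$ is bounded, it suffices to treat integer times. The $A_i$ commute with $\Lambda$, so Theorem \ref{thm:csw} (a) implies
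\begin{equation}\label{eq:subexp}
\log\big|(A_ie^{-i\Lambda})^{\pm1}\big|=o(i).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:opt} (i)]
Along a subsequence of the given times, $A_i/|A_i|$ converges to a matrix $A_\infty\ne0$. By \eqref{eq:subexp}, $A_\infty$ is supported in the block of the largest eigenvalue of $\Lambda$. Thus $\psi=\frac1\ell\log|A_\infty z|^2+O(1)$, and the entries of $A_\infty z$ span a nonzero subspace of $\Rtop$. By Theorem \ref{thm:main}, each translate of this subspace under $\Aut(X)$ defines the same metric up to $O(1)$. Hence so does the span of the translates. This span lies in $\Rtop$, because the optimal degeneration is canonical \cite{hl}.
\end{proof}

For (ii), fix a monomial order. Let $\cB_m$ be the set of exponents $I$ of degree $m$ such that $z^I$ is not in the initial ideal of $W$. We call these monomials standard.

\begin{lemma}\label{lem:monomial}
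There are a neighbourhood $\mathcal U$ of $W$ in the Hilbert scheme and a constant $C$ with the following property. For every variety $X'\in\mathcal U$ and all $m\ge m(X')$, the $z^I$ with $I\in\cB_m$ form a basis of $H^0(X',\cO(m))$, and
\[
C^{-m}\max|c_I|\le\sup_{X'}\Big|\sum c_Iz^I\Big|\le C^m\max|c_I|.
\]
\end{lemma}

\begin{proof}
Fix a degree $d$ so large that every non-standard monomial of higher degree is divisible by a non-standard one of degree $d$, and that the degree $d$ part of the ideal embeds the Hilbert scheme in a Grassmannian. On $W$, each non-standard $z^J$ of degree $d$ is a combination of smaller standard monomials. So we can choose $r\in\RR_{>0}^{N+1}$ such that this combination has norm at most $r^J/4$, where $\sum c_Iz^I$ has norm $\sum|c_I|r^I$. For $X'$ near $W$, the monomial $z^J$ equals on $X'$ a combination of standard monomials of norm at most $r^J/2$.

Substituting these relations into a polynomial of degree $m\geq d$ does not increase its norm, and at least halves the norm of its non-standard part. The iteration therefore converges to a combination of standard monomials with no larger norm. So the standard monomials span for large $m$. They form a basis because the Hilbert polynomials agree. The first inequality now follows from Lemma \ref{lem:extension} and Cauchy's estimates, and the second is clear.
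\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt} (ii)]
Suppose first that $\osc(\varphi_i-\FS(e^{i\Lambda}))$ is bounded. The varieties $A_iX$ and $e^{i\Lambda}X$ accumulate only at varieties spanning $\PP^N$. So the supremum norm of $\FS(A_i)$ on $R$ is uniformly equivalent to the Hermitian norm making $A_iz$ orthonormal, and likewise for $e^{i\Lambda}$. Hence $A_ie^{-i\Lambda}$ is bounded in $PGL(N+1)$. By Theorem \ref{thm:csw} (b) and (d), $W\in G_\Lambda Y$, and $(W,\xi)$ has a soliton.

Conversely, assume that $W\in G_\Lambda Y$. We show that the oscillation is bounded. The formula for $\cI(\gamma\psi)$ then follows by letting $t\to\infty$.

\emph{Step 1: reduction to a torus.}
Let $G\subset G_\Lambda$ be the identity component of $\Aut(W,\xi)$, acting canonically on $H^0(W,-\ell K_W)$. It is reductive. After adding a scalar to $\Lambda$ and changing the basis by an element of $G_\Lambda$, we have a Cartan decomposition $G=Ke^{\mathfrak a}K$. Here $K$ is unitary, and $\mathfrak a$ consists of real diagonal matrices and contains $\Lambda$.

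By Theorem \ref{thm:csw} (b), $A_iW$ stays in a compact subset of the orbit $G_\Lambda W$. The stabilizer of $W$ contains $\CC^*G$ with finite index. So $A_i$ is a bounded matrix times an element of $\CC^*G$. With \eqref{eq:subexp}, this gives for integers $T$
\begin{equation}\label{eq:position}
\varphi_T=\FS(e^{T\Lambda+\zeta_T}k_T)+c_T+O(1),
\end{equation}
where $\zeta_T\in\mathfrak a$, $\zeta_T=o(T)$, $k_T\in K$ and $c_T\in\RR$. Since $\Lambda$ is central, it suffices to bound $\zeta_T$.

For $k\in K$, the Hilbert point of $kX$ is that of $W$ plus terms of smaller $\Lambda$-weight. Hence there is a neighbourhood $\mathcal N$ of $\Lambda$ in $\mathfrak a$ such that $e^{s\theta}kX\to W$ as $s\to\infty$, uniformly for $\theta\in\mathcal N$ and $k\in K$. For rational $\theta\in\mathcal N$, Lemma \ref{lem:volume} shows that
\begin{equation}\label{eq:Lbounded}
L(\FS(e^{s\theta}k))\text{ is bounded for }s\ge0.
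\end{equation}

Now let $\theta\in\mathcal N$ be rational and central, and let $g\in G$. By Lemma \ref{lem:volume}, the convex function $L(\FS(ge^{s\theta}))$ converges to $-\log\int_We^{-\FS(g)}$. This number does not depend on $g$, because $g$ acts canonically on $W$. So $L(\FS(g))\ge-C$ for all $g\in G$. By \eqref{eq:evol} and \eqref{eq:position},
\begin{equation}\label{eq:cT}
c_T+TH_\infty\le C-\int_0^T\delta\,dt.
\end{equation}

For $\theta\in\mathfrak a$ and $I\in\cB_m$, put $\theta(I)=\frac2{m\ell}\sum_i\theta_iI_i$. Denote the average over $\cB_m$ by $\langle\cdot\rangle_m$, and its limit as $m\to\infty$ by $\langle\cdot\rangle$. The limit is integration against the Duistermaat-Heckman measure of $W$, which is the push-forward of the Monge-Amp\`ere measure of the soliton by its moment map \cite[Proposition 4.1]{bwn}. Put $b(I)=\Lambda(I)-H_\infty$. Then
\begin{equation}\label{eq:futaki}
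\langle e^{-b}\rangle=1,\qquad\langle\theta e^{-b}\rangle=0\quad(\theta\in\mathfrak a).
\end{equation}
Indeed, the Ricci potential of the soliton is a constant minus the Hamiltonian of $\Lambda$. The $G$-invariance of $L$ on $W$ says that each Hamiltonian has $\mu$-mean zero. So the constant is $H_\infty$, and both identities follow.

\emph{Step 2: a differential inequality.}
Fix a large $T$ and a rational $\theta\in\mathcal N$, and replace the basis $z$ by $k_Tz$. By Lemma \ref{lem:monomial}, the $z^I$ with $I\in\cB_m$ form a basis of $H^0(X,-m\ell K_X)$ for large $m$. Order them by decreasing $\theta(I)$. For $t\in[0,T]$, apply the Gram-Schmidt process for the norm $\int|s|^2e^{-m\ell\varphi_t}\MA(\varphi_t)$, and let $s_I$ be the resulting orthonormal basis. Write the squared distance from $z^I$ to the span of the preceding monomials as $e^{-m\ell v_I(t)}$, and put $p_I=\int|s_I|^2e^{-m\ell\varphi_t}\mu_{\varphi_t}$. Below, $o(1)$ refers to $m\to\infty$, uniformly on $[0,T]$.

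Differentiating the norm gives $\dot v_I=-\int h\,|s_I|^2e^{-m\ell\varphi_t}\MA(\varphi_t)+o(1)$. Since $e^h\ge e^{-b(I)}(1+b(I)+h)$, we get
\begin{equation}\label{eq:p1}
p_I\ge e^{-b(I)}\big(1+b(I)-\dot v_I\big)+o(1).
\end{equation}
The Bergman kernel asymptotics \cite{zelditch} say that $\sum|s_I|^2e^{-m\ell\varphi_t}=\#\cB_m(1+o(1))$ uniformly on $X$. We claim that
\begin{equation}\label{eq:p2}
\langle p\rangle_m=1+o(1),\qquad\langle\theta p\rangle_m\le o(1),\qquad\langle\Lambda p\rangle_m\ge-\delta(t)+o(1).
\end{equation}
The first relation is immediate. For the second, consider the subgeodesic
\[
\frac1{m\ell}\log\sum_Ie^{sm\ell\theta(I)}|s_I|^2,\qquad s\ge0.
\]
Each $s_I$ involves only monomials of $\theta$-weight at least $\theta(I)$. So this subgeodesic is at most $\FS(e^{s\theta})$ plus a constant independent of $s$. By (G2) and \eqref{eq:Lbounded}, the slope of $L$ along it at $s=0$ is nonpositive. This slope is $\langle\theta p\rangle_m+o(1)$.

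For the third relation, let $v=\sum b(I)|s_I|^2/\sum|s_I|^2$. Convexity of the exponential gives $\int e^{-v}\MA(\varphi_t)\le\langle e^{-b}\rangle_m+o(1)=1+o(1)$. So \eqref{eq:jensen} yields $\langle bp\rangle_m\ge-H(\varphi_t)+o(1)$, which is the claim.

Choose a constant $C_3\ge1$ such that $a(I)=\theta(I)-\Lambda(I)+C_3\ge0$ for all $I$. Multiply \eqref{eq:p1} by $a(I)$ and average. By \eqref{eq:futaki} and \eqref{eq:p2},
\begin{equation}\label{eq:mono}
\big\langle ae^{-b}(b-\dot v)\big\rangle_m\le\delta(t)+o(1).
\end{equation}

\emph{Step 3: the bound for $\zeta_T$.}
For large $T$ we have $e^{T\Lambda+\zeta_T}k_TX\in\mathcal U$. For a fixed large $s_0$ we also have $e^{s_0\Lambda}k_TX\in\mathcal U$. For a fixed smooth metric, the $L^2$-norm and the supremum norm agree up to a factor $e^{o(m)}$. So Lemma \ref{lem:monomial} and \eqref{eq:position} give, for $m\ge m(T)$,
\[
v_I(0)=O(1),\qquad v_I(T)=T\Lambda(I)+\zeta_T(I)+c_T+O(1),
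\]
with errors independent of $T$, $m$ and $I$. Integrate \eqref{eq:mono} over $[0,T]$ and let $m\to\infty$. Using \eqref{eq:futaki} again, we obtain
\[
-\big\langle(\theta-\Lambda)\zeta_Te^{-b}\big\rangle-C_3(c_T+TH_\infty)\le C+\int_0^T\delta\,dt.
\]
By \eqref{eq:cT} and $C_3\ge1$, it follows that $\langle(\theta-\Lambda)\zeta_Te^{-b}\rangle\ge-C$, with $C$ independent of $T$. Apply this to finitely many rational $\theta\in\mathcal N$ whose convex hull contains $\Lambda$ in its interior. The form $(\theta,\theta')\mapsto\langle\theta\theta'e^{-b}\rangle$ is positive definite on $\mathfrak a$, because the action is effective. Hence $\zeta_T$ is bounded.
\end{proof}

\section{Examples}\label{sec:examples}

Let $X$ be a toric Fano manifold. As in \cite{sano}, let $P$ be its Fano polytope, with vertices $q^{(i)}$ and corresponding divisors $D_i$, and let
\[
P^*=\{y\mid\langle y,q^{(i)}\rangle\le1\text{ for all }i\}.
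\]
The soliton vector field corresponds to the unique vector $\beta$ with $\int_{P^*}y\,e^{\langle y,\beta\rangle}dy=0$ \cite{wz}. Let $F$ be the face of $P^*$ on which $\langle\cdot,\beta\rangle$ is minimal.

\begin{corollary}\label{cor:toric}
Let $\psi$ be the limit of the flow for any initial metric, and let $\gamma>0$. Take the affine chart of a facet of $P$ with vertices $q^{(1)},\dots,q^{(n)}$, with toric coordinates $w_i$ such that $D_i=\{w_i=0\}$. On this chart, $\cI(\gamma\psi)$ is generated by the monomials $w^a$ for which some $p\in F$ satisfies
\[
a_i+1>\gamma\big(1-\langle p,q^{(i)}\rangle\big)\qquad(i=1,\dots,n).
\]
\end{corollary}

\begin{proof}
In logarithmic coordinates the flow of the soliton is $\varphi_{KRS}(x-t\beta)$ up to constants. The section $s_p$ attached to a lattice point $p\in P^*$ has $|s_p|^2=e^{\langle p,x\rangle}$. So the top eigenspace in Corollary \ref{cor:soliton}, for $\ell=1$, is spanned by the $s_p$ with $p\in F$. The section $s_p$ vanishes to order $1-\langle p,q^{(i)}\rangle$ along $D_i$. Now apply Howald's theorem \cite{howald}: the monomial $w^a$ lies in $\cJ(\mathfrak b^\gamma)$ exactly when $a+(1,\dots,1)$ is interior to $\gamma$ times the Newton polyhedron of $\mathfrak b$.
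\end{proof}

Our first example refines the calculation of the support in \cite{sano}.

\begin{example}
Let $X$ be the blow up of $\mathbb{CP}^2$ at two points. Let $E_1,E_2$ be the exceptional curves, and $E_0$ the proper transform of the line through the two points. Then
\[
\cI(\gamma\psi)=\cO_X\big(-\lfloor3\gamma\rfloor E_0-\lfloor2\gamma\rfloor(E_1+E_2)\big).
\]
\end{example}

\begin{proof}
The vertices of $P$ are $(1,1),(1,0),(0,1),(-1,0),(0,-1)$, and the first three correspond to $E_0,E_1,E_2$. The vector $\beta$ is a positive multiple of $(1,1)$ \cite{sano}, so $F=\{(-1,-1)\}$. The vanishing orders of the corresponding section are $3,2,2,0,0$.
\end{proof}

In the next example the symmetries of $P$ fix a plane, so the theorem of \cite{sano} does not apply.

\begin{example}
Let $X$ be the toric Fano threefold whose vertices $q^{(1)},\dots,q^{(6)}$ are
\[
(0,0,1),\ (0,0,-1),\ (0,1,0),\ (0,-1,1),\ (1,0,0),\ (-1,1,0).
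\]
Then $\cI(\gamma\psi)=\cO_X(-\lfloor2\gamma\rfloor D_1-\lfloor3\gamma\rfloor D_3)$.
\end{example}

\begin{proof}
We have $P^*=\{(a,b,c)\mid|c|\le1,\ c-1\le b\le1,\ b-1\le a\le1\}$. The only non-trivial symmetry exchanges $q^{(5)}$ and $q^{(6)}$, and it forces $\beta=(0,\beta_2,\beta_3)$. So $b$ and $c$ have mean zero for the weight $(2-b)e^{\beta_2b+\beta_3c}$.

If $\beta_2\le0$, the mean of $b$ for fixed $c$ would be less than the midpoint $c/2$, which is impossible. If $\beta_3\le0$, the marginal density of $c$ would be strictly decreasing on $[-1,1]$, which is also impossible. Hence $\beta_2,\beta_3>0$, and $F$ is the edge $b=-2$, $c=-1$, $-3\le a\le1$. The vanishing orders along $D_1,\dots,D_6$ are $2,0,3,0,1-a,3+a$. Since $D_5$ and $D_6$ are disjoint, $\mathfrak b=\cO_X(-2D_1-3D_3)$.
\end{proof}

Finally, the formula of Theorem \ref{thm:opt} (ii) does not extend to all Fano manifolds.

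\begin{example}\label{ex:tian}
Let $X$ be K-semistable without a K\"ahler-Einstein metric, such as Tian's deformation of the Mukai-Umemura threefold \cite{tian}. For $\gamma\in(n/(n+1),1)$ there is a limit $\psi$ with $\cI(\gamma\psi)\ne\cJ(\mathfrak b^{\gamma/\ell})$.
\end{example}

\begin{proof}
The optimal degeneration is trivial, so $\Rtop=R$ and $\mathfrak b=\cO_X$. By \cite{rubinstein}, some limit has $\cI(\gamma\psi)\ne\cO_X$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{berman} R. Berman, K-polystability of $\mathbb Q$-Fano varieties admitting K\"ahler-Einstein metrics, Invent. Math. 203 (2016).

\bibitem{bdl} R. Berman, T. Darvas and C. H. Lu, Convexity of the extended K-energy and the large time behavior of the weak Calabi flow, Geom. Topol. 21 (2017).

\bibitem{bwn} R. Berman and D. Witt Nystr\"om, Complex optimal transport and the pluripotential theory of K\"ahler-Ricci solitons, arXiv:1401.8264.

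\bibitem{berndtsson} B. Berndtsson, A Brunn-Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry, Invent. Math. 200 (2015).

\bibitem{bg} S. Boucksom and V. Guedj, Regularizing properties of the K\"ahler-Ricci flow, in Lecture Notes in Math. 2086, Springer, 2013.

\bibitem{brezis} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, 1973.

\bibitem{chen} X. X. Chen, The space of K\"ahler metrics, J. Differential Geom. 56 (2000).

\bibitem{csw} X. X. Chen, S. Sun and B. Wang, K\"ahler-Ricci flow, K\"ahler-Einstein metric, and K-stability, Geom. Topol. 22 (2018); arXiv:1508.04397.

\bibitem{cw} X. X. Chen and B. Wang, Space of Ricci flows (II), Part B: weak compactness of the flows, J. Differential Geom. 116 (2020).

\bibitem{cs} T. Collins and G. Sz\'ekelyhidi, The twisted K\"ahler-Ricci flow, J. Reine Angew. Math. 716 (2016); arXiv:1207.5441.

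\bibitem{darvas} T. Darvas, The Mabuchi geometry of finite energy classes, Adv. Math. 285 (2015).

\bibitem{demailly} J.-P. Demailly, Analytic methods in algebraic geometry, International Press, 2012.

\bibitem{ds} R. Dervan and G. Sz\'ekelyhidi, The K\"ahler-Ricci flow and optimal degenerations, J. Differential Geom. 116 (2020); arXiv:1612.07299.

\bibitem{futaki} A. Futaki, K\"ahler-Einstein metrics and integral invariants, Lecture Notes in Math. 1314, Springer, 1988.

\bibitem{hl} J. Han and C. Li, Algebraic uniqueness of K\"ahler-Ricci flow limits and optimal degenerations of Fano varieties, Geom. Topol. 28 (2024); arXiv:2009.01010.

\bibitem{he} W. He, K\"ahler-Ricci soliton and $H$-functional, Asian J. Math. 20 (2016).

\bibitem{howald} J. Howald, Multiplier ideals of monomial ideals, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{lam} S. T. Lam, Complete asymptotics of the K\"ahler-Ricci flow on K-semistable Fano manifolds, arXiv:2612.13494.

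\bibitem{li-toric} C. Li, On the limit behavior of metrics in the continuity method for the K\"ahler-Einstein problem on a toric Fano manifold, Compos. Math. 148 (2012).

\bibitem{li-semi} C. Li, Yau-Tian-Donaldson correspondence for K-semistable Fano manifolds, J. Reine Angew. Math. 733 (2017).

\bibitem{lwx} C. Li, X. Wang and C. Xu, Algebraicity of the metric tangent cones and equivariant K-stability, J. Amer. Math. Soc. 34 (2021).

\bibitem{nadel} A. Nadel, Multiplier ideal sheaves and K\"ahler-Einstein metrics of positive scalar curvature, Ann. of Math. 132 (1990).

\bibitem{pss} D. H. Phong, N. Sesum and J. Sturm, Multiplier ideal sheaves and the K\"ahler-Ricci flow, Comm. Anal. Geom. 15 (2007).

\bibitem{rubinstein} Y. Rubinstein, On the construction of Nadel multiplier ideal sheaves and the limiting behavior of the Ricci flow, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{sano} Y. Sano, Multiplier ideal sheaves and the K\"ahler-Ricci flow on toric Fano manifolds with large symmetry, arXiv:0811.1455.

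\bibitem{tian} G. Tian, K\"ahler-Einstein metrics with positive scalar curvature, Invent. Math. 130 (1997).

\bibitem{tzzz} G. Tian, S. Zhang, Z. Zhang and X. Zhu, Perelman's entropy and K\"ahler-Ricci flow on a Fano manifold, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{tz} G. Tian and X. Zhu, Convergence of K\"ahler-Ricci flow, J. Amer. Math. Soc. 20 (2007).

\bibitem{wz} X.-J. Wang and X. Zhu, K\"ahler-Ricci solitons on toric manifolds with positive first Chern class, Adv. Math. 188 (2004).

\bibitem{wn} D. Witt Nystr\"om, Transforming metrics on a line bundle to the Okounkov body, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem{zelditch} S. Zelditch, Szeg\H{o} kernels and a theorem of Tian, Int. Math. Res. Not. (1998).

\end{thebibliography}

\end{document}
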